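\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{pro}{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\n}{\noindent}
\newcommand{\vp}{\varepsilon}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
GOOD VECTOR FIELDS AND THE BORDERED HESSIAN:\\
A SHORT PROOF OF A THEOREM OF STRAUBE AND SUCHESTON
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.4in}

\n {\bf Abstract.} We give a short proof of the equivalence, due to Straube and
Sucheston, of four sufficient conditions for global regularity of the
$\bar\partial$-Neumann problem. The good vector fields are obtained from one
global formula involving the resolvent of the bordered complex Hessian. We also
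show by an example that the normal component of these fields has to be taken
real on the boundary near the points of infinite type, and not only at those
points.\vspace{.4in}

Straube and Sucheston proved in [\ref{S-S}] that four conditions on a smooth
bounded pseudoconvex domain are equivalent. The conditions concern vector
fields, conjugate normals, D'Angelo's one-form $\alpha$, and defining functions,
and each implies Sobolev estimates for the $\bar\partial$-Neumann operators. The
substantial part of the theorem is the construction of the vector fields. In
[\ref{S-S}] it follows Boas and Straube ([\ref{B-S1}], proof of the lemma). One
diagonalizes the Levi form at a point, corrects the field there in each strictly
pseudoconvex direction, extends the estimate to a neighborhood, patches the
local fields while checking the terms produced by the cutoff functions, and
finally corrects the commutator in the normal direction. A local construction
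is also used for CR submanifolds in [\ref{S-Z}].

Our purpose is to replace this procedure by a formula. Finding a good vector
field amounts to solving approximately a linear system $Bx=v$, where $B$ is the
bordered complex Hessian of a defining function. Approximate exactness of
$\alpha$ says that $v$ is almost orthogonal to the kernel of $B$. As $B$ is
Hermitian, $x=(B+i\delta)^{-1}v$ is then an approximate solution for small
$\delta$. No frames or local fields occur, and all directions, the normal one
included, are treated at once. The other implications are read off from one
identity.

Background may be found in [\ref{B-S3}] and in Chapter~5 of [\ref{S}].
Throughout, $\Omega\subset\bb C^n$ is a smooth bounded pseudoconvex domain with
defining function $\rho$, and $K$ is the compact set of boundary points of
infinite type. We identify vectors of type $(1,0)$ with elements of $\bb C^n$,
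write $\rho_j=\partial\rho/\partial z_j$,
$\rho_{\bar k}=\partial\rho/\partial\bar z_k$, and so on, and set
\[
L_\rho(X,\ovl Y)=\sum_{j,k}\rho_{j\bar k}X_j\ovl Y_k,\qquad
\nu=\Big(\sum_j|\rho_j|^2\Big)^{-1}\sum_j\rho_{\bar j}\frac{\partial}{\partial z_j}.
\]
Thus $\nu$ is the complex normal, defined near $b\Omega$, with $\nu\rho=1$. The
null space $N(P)$ of the Levi form at $P\in b\Omega$ consists of the complex
tangential $Y$ such that $L_\rho(X,\ovl Y)=0$ for all complex tangential $X$. In
the four conditions below, objects indexed by $\vp$ are to exist for every
$\vp>0$. The constant $C$ and the constants implicit in $O(\vp)$ depend neither
on $\vp$ nor on the point of $K$.

The first condition goes back to [\ref{B-S1}], [\ref{B-S2}]. A {\em transversal
family of vector fields commuting approximately with $\bar\partial$\/} consists
of $(1,0)$ fields $X_\vp$, each smooth in some neighborhood of $K$ in $\bb C^n$,
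such that
\begin{equation}\label{eq1}
C^{-1}<X_\vp\rho<C\quad\text{and}\quad
|\partial\rho([X_\vp,\partial/\partial\bar z_k])|<\vp\quad\text{on }K,
\qquad 1\le k\le n,
\end{equation}
and
\begin{equation}\label{eq2}
X_\vp\rho\ \text{ is real on a neighborhood of $K$ in $b\Omega$.}
\end{equation}
Requirement (\ref{eq2}) calls for comment. The definition in [\ref{S-S}] asks
for reality on $K$ only, but the proof there uses more: in the sentence
following its formula (12), the derivatives of the logarithm of the normal
component are treated as those of a real function. With reality on $K$ only,
the equivalence is false. Remark~\ref{rem2} gives a counterexample and
determines what (\ref{eq1}) alone is equivalent to.

Next, a {\em family of conjugate normals approximately holomorphic in weakly
pseudoconvex directions\/} is a family
$\ovl N_\vp=e^{-h_\vp}(\rho_1,\ldots,\rho_n)$, with $h_\vp$ smooth and real near
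$K$, such that
\begin{equation}\label{eq3}
|h_\vp(P)|\le C,\qquad \ovl Y(\ovl N_\vp)=O(\vp)|Y|,\qquad P\in K,\ Y\in N(P).
\end{equation}
The derivative is taken in each component.

The form $\alpha$ is due to D'Angelo (see [\ref{DA}]), and Boas and Straube
discovered its role in regularity theory in [\ref{B-S2}]. Let $\eta$ be a
nowhere vanishing, purely imaginary one-form on $b\Omega$ annihilating
$T^{1,0}(b\Omega)\oplus T^{0,1}(b\Omega)$, and let $T$ be the tangential field
orthogonal to this bundle with $\eta(T)=1$. Then $\alpha$ is the real form
$-\mathcal L_T\eta$. It is {\em approximately exact on the null space of the
Levi form\/} if there are smooth real functions $h_\vp$ near $K$ in $b\Omega$
with
\begin{equation}\label{eq4}
|h_\vp(P)|\le C,\qquad (\alpha-dh_\vp)(\ovl Y)=O(\vp)|Y|,\qquad P\in K,\ Y\in N(P).
\end{equation}
By conjugation, the same estimate then holds with $Y$ in place of $\ovl Y$.
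Adding a constant to $h_\vp$ gives the normalization $1/C\le h_\vp\le C$ of
[\ref{S-S}], with a new $C$.

The last condition was introduced in [\ref{S-S}] to generalize the existence of
a defining function that is plurisubharmonic on the boundary. A {\em family of
essentially pluriharmonic defining functions\/} consists of smooth defining
functions $\rho_\vp$ such that, at each $P\in K$,
\begin{equation}\label{eq5}
C^{-1}\le|\nabla\rho_\vp|\le C,\qquad
L_{\rho_\vp}(w,\ovl w)=O(\vp)|w|^2,\qquad w\in N(P)\oplus\bb C\,\nu(P).
\end{equation}

\begin{thm}[Straube--Sucheston]
For a smooth bounded pseudoconvex domain $\Omega\subset\bb C^n$, each of the
following statements implies the other three.
\begin{itemize}
\item[(i)] There is a family of essentially pluriharmonic defining functions.
\item[(ii)] There is a family of conjugate normals approximately holomorphic in
weakly pseudoconvex directions.
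\item[(iii)] There is a transversal family of vector fields commuting
approximately with $\bar\partial$.
\item[(iv)] For one choice of $\eta$, and then for every choice, $\alpha$ is
approximately exact on the null space of the Levi form.
\end{itemize}
\end{thm}

\medskip

\begin{rem}\label{rem1}
The bordered Hessian is classical; compare [\ref{F}]. On a strictly pseudoconvex
boundary it is invertible, and the system $Bx=(1,0,\ldots,0)$ yields the
transverse field of Lee and Melrose [\ref{L-M}]. Shifting a singular Hermitian
matrix is a standard way to regularize its inverse. The identities
(\ref{eq6})--(\ref{eq8}) below are known (see [\ref{S-Z}], section~3, and
[\ref{H}], section~3), and the choice of a normal derivative in the proof of (i)
is taken from [\ref{S-S}]. What is new here, as far as we know, is the proof
that (iv) implies (iii).
\end{rem}

\medskip

We turn to the proof, and drop the index $\vp$. Since $\eta(T)=1$, Cartan's
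formula gives $\alpha=-d\eta(T,\cdot)$. Any other choice of $\eta$ has the form
$g\eta$, with $g$ real and nowhere zero. It replaces $T$ by $T/g$, and so adds
$d\log|g|$ to $\alpha$ on complex tangent vectors. This term can be absorbed
into $dh$, so (iv) does not depend on the choice. We take
$\eta=\partial\rho-\bar\partial\rho$. Then $T=(\nu-\bar\nu)/2$ and
$d\eta=-2\partial\bar\partial\rho$, whence $\alpha(\ovl Y)=L_\rho(\nu,\ovl Y)$
for complex tangential $Y$. Because $X-(X\rho)\nu$ is always complex tangential,
it follows that
\begin{equation}\label{eq6}
L_\rho(X,\ovl Y)=\alpha(\ovl Y)\,X\rho,\qquad X\in\bb C^n,\ Y\in N(P).
\end{equation}
Also, the product rule gives, for any $(1,0)$ field $X$,
\begin{equation}\label{eq7}
\partial\rho([X,\partial/\partial\bar z_k])
=-\sum_j\rho_j\frac{\partial X_j}{\partial\bar z_k}
=L_\rho(X,\partial/\partial\bar z_k)-(X\rho)_{\bar k}.
\end{equation}
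Conditions (\ref{eq3}) and (\ref{eq4}) involve only the boundary values of $h$
near $K$. After cutting off and extending, we may assume that $h$ is smooth on
$\bb C^n$ and that $|h|\le C+1$ on $b\Omega$.

Suppose first that (iii) holds, and put $h=\log X\rho$ on $b\Omega$ near $K$.
This function is real, and it is bounded on $K$ independently of $\vp$. For
$P\in K$ and $Y\in N(P)$, (\ref{eq7}) and (\ref{eq6}) give
\begin{equation}\label{eq8}
\sum_k\ovl Y_k\,\partial\rho([X,\partial/\partial\bar z_k])
=e^h(\alpha-dh)(\ovl Y).
\end{equation}
The left side is $O(\vp)|Y|$, which proves (iv).

Conversely, assume (iv). Put $u=e^h$ and define, near $b\Omega$, a Hermitian
matrix and a column vector, with indices running from $0$ to $n$:
\[
B=\begin{pmatrix}
\rho&\rho_1&\cdots&\rho_n\\
\rho_{\bar1}&\rho_{1\bar1}&\cdots&\rho_{n\bar1}\\
\vdots&\vdots&&\vdots\\
\rho_{\bar n}&\rho_{1\bar n}&\cdots&\rho_{n\bar n}
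\end{pmatrix},\qquad
v=\begin{pmatrix}u\\ u_{\bar1}\\ \vdots\\ u_{\bar n}\end{pmatrix}.
\]
Let $P\in K$, and let $(b,Y)\in\bb C\times\bb C^n$ lie in the kernel of $B(P)$.
The top row says that $Y\rho=0$. The other rows, conjugated, say that
$L_\rho(X,\ovl Y)=-\bar b\,X\rho$ for all $X$. So $Y\in N(P)$ and
$\bar b=-\alpha(\ovl Y)$, and
\[
\langle v,(b,Y)\rangle=u\bar b+\ovl Yu=-e^h(\alpha-dh)(\ovl Y)=O(\vp)|Y|.
\]
Hence the orthogonal projection of $v$ onto $\ker B$ has length less than $A\vp$
at every point of $K$, with $A$ independent of $\vp$.

For $\delta>0$, define smooth vector-valued functions
\begin{equation}\label{eq9}
(a,W)=(B+i\delta)^{-1}v,\qquad s=v-B(a,W)=i\delta(B+i\delta)^{-1}v.
\end{equation}
At any point, let $v^\lambda$ be the component of $v$ in the $\lambda$-eigenspace
of $B$. Then
\[
|s|^2=\sum_\lambda\frac{\delta^2}{\lambda^2+\delta^2}\,|v^\lambda|^2
\ \searrow\ |v^0|^2\qquad\text{as }\delta\searrow0.
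\]
Thus the open sets $\{|s|<A\vp\}$ grow as $\delta$ decreases, and together they
cover $K$. By compactness, one of them contains $K$. Fix that $\delta$ and set
\begin{equation}\label{eq10}
X=W+s_0\nu.
\end{equation}
The rows of the equation $s=v-B(a,W)$ are
\[
s_0=u-a\rho-W\rho,\qquad
s_k=u_{\bar k}-a\rho_{\bar k}-L_\rho(W,\partial/\partial\bar z_k).
\]
By the first, $X\rho=u-a\rho$ near $b\Omega$. In particular $X\rho=e^h$ on
$b\Omega$, which gives (\ref{eq2}) and the uniform bounds on $X\rho$. By the
others and (\ref{eq7}), we have on $b\Omega$
\[
\partial\rho([X,\partial/\partial\bar z_k])
=L_\rho(W+s_0\nu,\partial/\partial\bar z_k)-u_{\bar k}+a\rho_{\bar k}
=s_0L_\rho(\nu,\partial/\partial\bar z_k)-s_k.
\]
This is $O(\vp)$ on $K$. After a rescaling of $\vp$, we have (iii).

The equivalence of (ii) and (iv) is immediate from (\ref{eq6}) with
$X=\partial/\partial z_j$: for $Y\in N(P)$,
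\[
\ovl Y(e^{-h}\rho_j)=(\alpha-dh)(\ovl Y)\,e^{-h}\rho_j,\qquad 1\le j\le n.
\]

It remains to compare (i) and (iv). Near $b\Omega$, every defining function has
the form $r=e^{-h}\rho$ with $h$ smooth and real. On $b\Omega$ we have
$|\nabla r|=e^{-h}|\nabla\rho|$, so uniform bounds on $h$ and on
$\log|\nabla r|$ are equivalent. For $Y,Y'\in N(P)$, the product rule and
(\ref{eq6}) give
\begin{equation}\label{eq11}
\begin{gathered}
L_r(Y',\ovl Y)=0,\qquad e^hL_r(\nu,\ovl Y)=(\alpha-dh)(\ovl Y),\\
e^hL_r(\nu,\bar\nu)=L_\rho(\nu,\bar\nu)-2\re(\nu h).
\end{gathered}
\end{equation}
If (i) holds, polarizing (\ref{eq5}) yields $L_r(\nu,\ovl Y)=O(\vp)|Y|$, and (iv)
follows. If (iv) holds, replace $h$ by $h+c\rho$, where $c$ is smooth, real, and
equal to $\frac12L_\rho(\nu,\bar\nu)-\re(\nu h)$ on $b\Omega$. This leaves
(\ref{eq4}) unchanged and makes $L_r(\nu,\bar\nu)$ vanish on $b\Omega$. For
$w=Y+\tau\nu$ with $Y\in N(P)$, $P\in K$, we then get from (\ref{eq11})
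\[
L_r(w,\ovl w)=2e^{-h}\re\big(\tau(\alpha-dh)(\ovl Y)\big)=O(\vp)|w|^2,
\]
since $Y$ is orthogonal to $\nu$. So (i) holds, with the gradient bounds valid
on all of $b\Omega$. The theorem is proved.

\bigskip

\begin{rem}\label{rem2}
We return to the reality requirement. Denote by (iii$'$) the existence of fields
satisfying (\ref{eq1}) but not necessarily (\ref{eq2}). This is the literal
wording of the vector field condition in [\ref{S-S}]. By the theorem, each of
(i), (ii), and (iv) implies (iii$'$). The converses fail.

\begin{pro}
a)~~Condition {\rm(iii$'$)} holds if and only if (\ref{eq4}) holds with complex
valued functions $h_\vp$ that are real on $K$.

\n b)~~If the fields in {\rm(iii$'$)} satisfy $\ovl Y(\im X_\vp\rho)=O(\vp)|Y|$
for $P\in K$ and $Y\in N(P)$, then {\rm(i)--(iv)} hold. This extra assumption is
automatic when $K$ is the closure of its interior in $b\Omega$.

\n c)~~There is a smooth bounded pseudoconvex domain in $\bb C^2$ that satisfies
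{\rm(iii$'$)} but none of {\rm(i)--(iv)}.
\end{pro}

For a), repeat the proof that (iii) and (iv) are equivalent, using the principal
branch of the logarithm. Reality off $K$ served there only to be passed between
$h$ and $X\rho=e^h$. For b), note that $d\im h=e^{-h}d\im(X\rho)$ at points of
$K$, so that $\re h$ satisfies (\ref{eq4}) along with $h$. If $K$ is the closure
of its interior, a smooth function on $b\Omega$ that vanishes on $K$ has zero
differential there.

For c) we use the worm domain of Diederich and Fornaess [\ref{D-F}], with its
annulus shrunk to a circle. The obstruction is a nonzero period of $\alpha$, as
in [\ref{B-S2}]. Let $\varphi$ be the smooth function with
$\varphi(0)=\varphi'(0)=0$ and $\varphi''(t)=\exp(-1/t^2)$. It is even, convex,
flat at $0$, positive elsewhere, and unbounded. Let $\Omega$ be the set of
$(z,w)$ with $z\ne0$ where
\[
\rho=|w-e^{it}|^2-1+\varphi(t)=|w|^2-2\re(we^{-it})+\varphi(t),
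\qquad t=\log|z|^2,
\]
is negative. This is a bounded domain whose closure avoids $\{z=0\}$. In the
local coordinates $\zeta=\log z$ and $w$, we have on $b\Omega$
\begin{gather*}
\rho_\zeta=\varphi'-2\im(we^{-it}),\qquad \rho_w=\bar w-e^{-it},\\
\rho_{\zeta\bar\zeta}=|w|^2+\varphi+\varphi'',\qquad
\rho_{w\bar\zeta}=ie^{-it},\qquad \rho_{w\bar w}=1.
\end{gather*}
At a boundary point where $\rho_w=0$, we have $\varphi(t)=1$ and
$\rho_\zeta=\varphi'(t)\ne0$. So $b\Omega$ is smooth. The vector
$Y=p\,\partial/\partial\zeta+q\,\partial/\partial w$ is complex tangential when
$qe^{-it}=q\bar w+p\rho_\zeta$. As $\rho_\zeta$ is real, such a vector satisfies
\[
L_\rho(Y,\ovl Y)=|pw+iq|^2+(\varphi+\varphi'')|p|^2.
\]
Hence $\Omega$ is pseudoconvex. A nonzero null vector must have $p\neq0$ and
$q=ipw$, and can occur only where $t=0$. Tangency then reads
$i|w|^2-iw=2\im w$, so $|w|^2=\re w$. Together with the boundary equation
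$|w|^2=2\re w$, this forces $w=0$. Thus $b\Omega$ is strictly pseudoconvex off
the circle $\{|z|=1,\ w=0\}$. On the circle it is of infinite type, because
$\rho(z,0)=\varphi(t)$ vanishes to infinite order there. So $K$ is this circle,
and $N(P)$ is spanned by the unit vector $Y=\partial/\partial\zeta$.

The constant field $X=-\partial/\partial w$ commutes with $\partial/\partial\bar z$
and $\partial/\partial\bar w$, and $X\rho=1$ on $K$. So (iii$'$) holds. On the
other hand, (\ref{eq6}) gives $\alpha(\ovl Y)=\rho_{w\bar\zeta}/\rho_w=-i$ on
$K$. Let $h$ be any smooth real function near $K$. With $\theta=\im\zeta$, we
have $\im(\ovl Yh)=\frac12\,\partial h/\partial\theta$, and this vanishes at a
point where $h|_K$ is maximal. At that point $|(\alpha-dh)(\ovl Y)|\ge1$.
Therefore (iv) fails, and by the theorem so do (i), (ii), and (iii). This proves
the proposition.
\end{rem}

\bigskip

\centerline{REFERENCES}

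\begin{enumerate}
\item\label{B-S1}
Harold P.\ Boas and Emil J.\ Straube:\ Sobolev estimates for the
$\bar\partial$-Neumann operator on domains in $\bb C^n$ admitting a defining
function that is plurisubharmonic on the boundary, Math.\ Z. {\bf 206} (1991),
81--88.

\item\label{B-S2}
Harold P.\ Boas and Emil J.\ Straube:\ De Rham cohomology of manifolds
containing the points of infinite type, and Sobolev estimates for the
$\bar\partial$-Neumann problem, J.\ Geom.\ Anal. {\bf 3} (1993), 225--235.

\item\label{B-S3}
Harold P.\ Boas and Emil J.\ Straube:\ Global regularity of the
$\bar\partial$-Neumann problem: a survey of the $L^2$-Sobolev theory, in Several
Complex Variables, MSRI Publications, vol.~37, Cambridge Univ.\ Press, 1999,
79--111.

\item\label{DA}
John P.\ D'Angelo:\ Several Complex Variables and the Geometry of Real
Hypersurfaces, CRC Press, 1993.

\item\label{D-F}
Klas Diederich and John Erik Fornaess:\ Pseudoconvex domains: an example with
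nontrivial Nebenh\"ulle, Math.\ Ann. {\bf 225} (1977), 275--292.

\item\label{F}
Charles Fefferman:\ Monge-Amp\`ere equations, the Bergman kernel, and geometry
of pseudoconvex domains, Ann.\ of Math. {\bf 103} (1976), 395--416.

\item\label{H}
Phillip S.\ Harrington:\ The Diederich-Fornaess index and good vector fields,
arXiv:1705.05815.

\item\label{L-M}
John M.\ Lee and Richard Melrose:\ Boundary behaviour of the complex
Monge-Amp\`ere equation, Acta Math. {\bf 148} (1982), 159--192.

\item\label{S}
Emil J.\ Straube:\ Lectures on the $L^2$-Sobolev Theory of the
$\bar\partial$-Neumann Problem, ESI Lectures in Mathematics and Physics,
European Mathematical Society, 2010.

\item\label{S-S}
Emil J.\ Straube and Marcel K.\ Sucheston:\ Plurisubharmonic defining functions,
good vector fields, and exactness of a certain one form, Monatsh.\ Math.
{\bf 136} (2002), 249--258. Wording and formula numbers refer to
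arXiv:math/0105050.

\item\label{S-Z}
Emil J.\ Straube and Yunus E.\ Zeytuncu:\ Sobolev estimates for the complex
Green operator on CR submanifolds of hypersurface type, Invent.\ Math.
{\bf 201} (2015), 1073--1095.
\end{enumerate}

\end{document}
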